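\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Closed Loops and the Mooij Rule in Strongly Disordered Metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the temperature coefficient of resistivity (TCR) of a three-dimensional, strongly disordered metal, exactly in a limit of many orbitals per cell. The phonons are classical, their spectrum is arbitrary, and their amplitude is kept to all orders. TCR is the sum of a positive mean-field term and a series of closed loops dephased by the phonons. Time-reversed loops give weak localization. Cyclically shifted loops give a negative TCR that does not require time-reversal symmetry. The Mooij rule follows, even for Gaussian site energies, without polarons and without a reduction of the electron-phonon coupling. When time-reversal symmetry is broken, the resistivity is initially linear in $T$, and its slope changes sign at a single residual resistivity $\rho_M$ that is independent of the coupling strength. For slow Einstein phonons, $d\rho/dT\propto1-(\rho_0/\rho_M)^{15/4}$ and $\rho_M\propto\omega_D^{-2/5}$.
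\end{abstract}
\maketitle

\section{Introduction}

In an ordinary metal the lattice vibrations add to the impurity scattering, and the resistivity rises with temperature. Strongly disordered alloys behave differently. Mooij$^{1}$ observed that their temperature coefficient of resistivity (TCR) falls as the residual resistivity grows, and eventually changes sign. The same correlation has been found in many other conductors,$^{2,3}$ and it persists at room temperature. It cannot be obtained by adding independent scattering rates.

Several explanations have been offered. Jonson and Girvin$^{4}$ traced the negative TCR, numerically and on a Cayley tree, to nonadiabatic phonons. Imry$^{5}$ related it to incipient localization. Kaveh and Mott,$^{6}$ and later Gantmakher,$^{7}$ added a weak localization correction with an assumed inelastic time to the Boltzmann conductivity. Park, Savran, and Kim$^{8}$ proposed that weak localization also reduces the electron-phonon coupling constant $\lambda$. The most complete microscopic treatment that we know is the dynamical mean-field theory of Ciuchi, Di Sante, Dobrosavljevi\'c, and Fratini.$^{9}$ They found that Gaussian or flat disorder gives no sign change at lowest order in $\lambda$, and they attributed the rule to a polaronic dip in the distribution of site energies. Vertex corrections beyond mean-field theory have been studied for static disorder.$^{10}$ On the mathematical side, Fr\"ohlich and Schenker$^{11}$ proved that weak Markovian noise makes a localized particle diffuse. Their result concerns a single particle in an insulator and does not locate a sign change.

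In this paper, we derive the Mooij rule for a degenerate three-dimensional metal in a limit where every neglected term is shown to vanish. The mean-field slope and the corrections from closed loops are of the same order in this limit, so the point where they cancel can be calculated. No relaxation time is assumed. Besides weak localization we find a second negative contribution, which survives when time-reversal symmetry is broken. To our knowledge it is absent from earlier theories of TCR. In Sec. II, we recall the rule and the existing formulas. In Sec. III, we calculate $d\sigma/dT$; the result is Eq. (17). The Mooij rule is deduced in Sec. IV, and the scope of the calculation is discussed in Sec. V.

\section{The Mooij Rule}

Empirically, $d\rho/dT$ is positive when the residual resistivity $\rho_0$ is below a value $\rho_M$ and negative when it is above. In transition-metal alloys $\rho_M$ is about $150\,\mu\Omega\,$cm,$^{1}$ although it varies between materials.$^{3}$ It is convenient to write
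\begin{equation}
\frac{d\rho}{dT}=A\,(1-R), \tag{1}
\end{equation}
where $A>0$ does not depend on the disorder. The usual interpolation of the data$^{2}$ corresponds to $R=\rho_0/\rho_M$.

For the phonon-limited resistivity, Ref. 8 gives $R=3/(k_F\ell)^2$. The same factor $1-R$ multiplies the conductivity there, so $R$ cannot exceed unity, and the negative TCR has to be supplied by an assumed inelastic length. The Kaveh--Mott theory gives$^{9}$ $R=(\rho_0/\rho_M)^{5/2}$, but it depends on interference between time-reversed paths. In the polaronic theory with flat disorder, $\rho_M$ diverges as $\lambda\to0$.$^{9}$ Our aim is to calculate $R$ from a Hamiltonian, on both sides of $R=1$, with or without time-reversal symmetry.

\section{Loop Corrections to the Phonon-Limited Conductivity}

\subsection{High temperature conductivity}

We set $\hbar=k_B=1$ and use a version of Wegner's orbital model$^{12}$ with diagonal disorder. A simple cubic lattice of spacing $a$ has $N$ sites in each cell. Each site is bonded to the $z=6N$ sites of the adjacent cells. The Hamiltonian at time $\tau$ is
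\begin{equation}
H(\tau)=\sum_v[\epsilon_v+\xi_v(\tau)]\,|v\rangle\langle v|
+t\sum_{\langle vv'\rangle}\big(g_{vv'}|v\rangle\langle v'|+{\rm h.c.}\big). \tag{2}
\end{equation}
All the random quantities $g_{vv'}$, $\epsilon_v$, and $\xi_v$ are independent.

The $g_{vv'}$ are $2\times2$ spin matrices, uniformly distributed over one of the groups $\{\pm1\}$, $U(1)$, or $SU(2)$. These describe time-reversal symmetry, broken time-reversal symmetry, and strong spin-orbit scattering. The three cases enter only through
\begin{equation}
\chi=\tfrac12\langle{\rm tr}\,g^2\rangle=1,\quad 0,\quad -\tfrac12 . \tag{3}
\end{equation}

The site energies have density $p(\epsilon)=p_1(\epsilon/w)/w$. We assume that $p_1$ is even, has a quadratic maximum at zero, and has an exponentially decaying Fourier transform. We normalize $w$ by $p''(0)=-p(0)/w^2$. The main example is a Gaussian of variance $w^2$. The Fermi level is at zero, and $\hat p$ denotes the Fourier transform of $p$.

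Above the Debye temperature the phonon potential is a classical, stationary Gaussian process:
\begin{equation}
\langle\xi_v(\tau)\xi_v(0)\rangle=\Lambda T\int d\nu(\omega)\cos\omega\tau . \tag{4}
\end{equation}
Here $\nu$ is any probability measure on $\omega>0$. In the Einstein model of Ref. 8 it is concentrated at $\omega_D$, and $\Lambda=I_0^2/M\omega_D^2$, where $I_0$ is the electron-phonon matrix element and $M$ the ionic mass. The dimensionless coupling is $\lambda=p(0)\Lambda$. The electrons do not act back on the lattice, so there are no polarons.

Let $U(\tau)$ be the evolution operator and $J=i[H,\hat x]$. We take the Kubo formula in the form
\begin{equation}
\sigma=\frac{e^2}{a^3}\,{\rm Re}\int_0^{\tau_0}\!d\tau\int_{-\tau_0}^{\tau_0}\frac{du}{2\pi}\,\hat F(u)\,
\Big\langle{\rm Tr}_{\rm cell}\,e^{iuH(0)}\,U^\dagger(\tau)\,J\,U(\tau)\,J\Big\rangle . \tag{5}
\end{equation}
The trace runs over one cell and over spin. The function $\hat F(u)=\pi Tu/\sinh\pi Tu$ is the Fourier transform of $-\partial f/\partial E$, with $f$ the Fermi function. For frozen phonons and $\tau_0\to\infty$, Eq. (5) is the Kubo--Greenwood formula.

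Two energies characterize the electrons:
\begin{equation}
\kappa=2\pi zt^2p(0),\qquad \Omega^3=\kappa tw=2\pi p_1(0)\,zt^3 . \tag{6}
\end{equation}
The first is the escape rate from a site at the Fermi level, and it decreases as the disorder grows. The second is independent of $w$. \emph{We let $N\to\infty$ at fixed $\kappa$, $\Omega$, $\Lambda$, $T$, and $\nu$, and then let $\tau_0\to\infty$.} Thus $t\propto z^{-1/3}$ and $w\propto z^{1/3}$. The disorder is much larger than the hopping bandwidth $\sqrt z\,t$, yet the conductivity will turn out to be large compared with $e^2/a$.

In the rest of this Section we put $e=a=1$. In estimates, energies are measured in units of $\kappa$, and $C$ denotes constants that may depend on $\tau_0$ and on the fixed parameters, but not on $N$ or on the diagram.

\subsection{Expansion in closed walks}

We expand the three evolution operators in Eq. (5) in powers of $t$. The series converges absolutely, because the hopping term has norm at most $zt$ and the total time
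\[
\Theta=2\tau+|u|
\]
is at most $3\tau_0$. Read from right to left, each term is a closed walk with five parts:
\begin{enumerate}
\item a current step across a bond $b_1$;
\item a forward branch of duration $\tau$;
\item a current step across a bond $b_2$;
\item a backward branch of duration $\tau$;
\item a thermal segment of duration $|u|$.
\end{enumerate}
A hop carries a factor $-itg$ on the forward branch, $+itg$ on the backward branch, and $i\,{\rm sgn}(u)\,tg$ in the thermal segment. A current step carries $-itgd$, where $d=0,\pm1$ is its displacement along the field.

Let $s_v$ be the time spent at site $v$ on the forward branch, minus that on the backward branch, minus ${\rm sgn}(u)$ times that in the thermal segment. Then $\sum_vs_v=-u$. Let $\phi_v$ be the phase accumulated from $\xi_v$. Averaging over the site energies and the phonons gives the weight
\begin{equation}
\hat F(u)\,e^{-TX}\prod_v\hat p(s_v),\qquad TX=\frac12\sum_v\langle\phi_v^2\rangle . \tag{7}
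\end{equation}
By Eq. (4), $X$ is independent of $T$ and $0\le X\le\Lambda\Theta^2/2$. Therefore
\begin{equation}
|\hat Fe^{-TX}|\le1,\qquad |\partial_T(\hat Fe^{-TX})|\le C\Theta^2 . \tag{8}
\end{equation}

A \emph{diagram} is a walk up to relabeling of its sites, with the second current step and the start of the thermal segment marked. Its value is a time integral multiplied by a sum over placements on the lattice. The average over $g$ vanishes unless every bond is crossed an even number of times. For a diagram with $n$ steps and $V$ distinct sites, we may therefore define nonnegative integers
\[
k=n/2+1-V,\qquad m=n-V .
\]
The number of diagrams with given $n$ and $V$ is at most
\begin{equation}
n^2\,2^n\min\big(n^{6k},\,n^{m+1}\big). \tag{9}
\end{equation}
The factor $n^2$ counts the marks. The first bound is that of F\"uredi and Koml\'os:$^{13}$ up to relabeling, there are at most $2^nn^{3(n-2V+2)}$ closed walks with $n$ steps and $V$ sites that cross each of their bonds at least twice. For $k=0$ this is a bound on the Catalan numbers. The second bound follows by specifying which steps reach new sites, and the destinations of the other $m+1$ steps.

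Next we estimate the time integral. The thermal segment begins during a visit to some site $v_0$, so the walk consists of $n+1$ time intervals. The two branches have equal duration, and we use this constraint to eliminate the last backward interval. For each site we choose one interval as its \emph{representative}. For $v_0$ we choose the first thermal interval. The remaining $m$ intervals are called \emph{free}.

We integrate over the representative of $v_0$ first, and then over the other representatives. Each integration gives at most $\int|\hat p|\,ds\le C/w$. The free intervals fill a volume of at most $(3\tau_0)^m/m!$. There are at most $Nz^{V-1}$ placements. Since $zt^2/w$ is fixed, the contribution of a diagram to $\sigma$ or to $d\sigma/dT$ is bounded by
\begin{equation}
C^n\,t^{2k-2}/m!\,. \tag{10}
\end{equation}

For small $t$ these bounds are summable over all diagrams with $k\ge1$. If $k\le n/24$, then $n^{6k}\le n^{n/4}$ and $m\ge n/2-1$, so the factorial dominates. If $k>n/24$, we use $n^{m+1}/m!\le ne^n$ and $t^{2k-2}\le t_0^{\,n/12-2}$ for $t\le t_0<1$. This gives a convergent series when $t_0$ is small enough. Consequently we may take the limit term by term for $k\ge1$, and all diagrams with $k\ge2$ drop out.

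\subsection{Mean-field term}

We call a bond a \emph{bridge} if its removal disconnects the graph of the walk. For $k=0$ the graph is a tree and each bond is crossed twice. Every such diagram belongs to one of the two following classes, which we treat for $k=0$ and $k=1$ together.

(i) \emph{$b_1\ne b_2$, and one of them is a bridge.} Suppose that distinct sites of the diagram were allowed to coincide. Reversing the direction of the bridge, and translating everything beyond it, would change the sign of one current step and preserve the other. The placement sum would then vanish. The placements with a coincidence number at most $(V^2/N)Nz^{V-1}$, so Eq. (10) gains a factor $V^2/N$. The total contribution of this class is $O(1/Nt^2)$. It tends to zero, since $Nt^2\propto w$.

(ii) \emph{$b_1=b_2$ is a bridge, crossed only by the two current steps.} The forward branch then shares no site with the rest of the walk. Hence $\tau\le\sum_v|s_v|$ and $\Theta\le3\sum_v|s_v|$. With $|\hat p(s)|\le Ce^{-c_0w|s|}$, we have
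\[
\prod_v|\hat p(s_v)|\le C^Ve^{-c_0w\Theta/6}\prod_ve^{-c_0w|s_v|/2}.
\]
Each free interval now gives a factor $C/w$, and the $\Theta^2$ in Eq. (8) gives $C/w^2$. Such a diagram contributes at most $C^nt^{2k-2}w^{-m}$ to $\sigma$, and at most $C^nt^{2k-2}w^{-m-2}$ to $d\sigma/dT$. Since $tw$ is fixed, those with $k=1$ drop out. Those with $k=0$ and $m\ge1$ sum to $O(w)$ in $\sigma$ and to $O(1/w)$ in $d\sigma/dT$.

Only the diagram with two sites and no hops remains. Including spin, it is
\begin{equation}
4N^2t^2\int_0^{\tau_0}d\tau\int_{-\tau_0}^{\tau_0}\frac{du}{2\pi}\,
\hat F(u)\,e^{-TX}\,\hat p(\tau)\,\hat p(\tau+u). \tag{11}
\end{equation}
We rescale both times by $w$ and use dominated convergence. The leading value is $4\pi N^2t^2p(0)^2$, which is of order $w^2$ and exceeds all other contributions. Thus $\sigma/\sigma_0\to1$, where
\begin{equation}
\sigma_0=\frac1{\rho_0}=\frac{\kappa^2}{36\pi t^2}. \tag{12}
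\end{equation}

For times of order $1/w$ we have $X\simeq\frac12\Lambda[\tau^2+(\tau+u)^2]$ and $\partial_T\hat F\simeq-\pi^2Tu^2/3$. With the weight $\hat p(\tau)\hat p(\tau+u)$, the averages of $\tau^2$ and $(\tau+u)^2$ both equal $-p''(0)/p(0)=1/w^2$. The average of $u^2$ is $2/w^2$. The temperature derivative of Eq. (11) therefore tends to
\begin{equation}
-\frac{\sigma_0}{w^2}\Big(\Lambda+\frac{2\pi^2T}{3}\Big)
=-\frac{\kappa^4}{36\pi\Omega^6}\Big(\Lambda+\frac{2\pi^2T}{3}\Big). \tag{13}
\end{equation}
This is a positive TCR. The term in $\Lambda$ agrees with the curvature criterion of Ref. 9, and the other term is the thermal smearing of the Fermi function.

\subsection{Loop terms}

For $k=1$, the graph is either a tree with one bond crossed four times, or it has a single cycle and every bond is crossed twice. We call the fourfold bond or the cycle the \emph{core}, and denote its number of sites by $L$. Since the lattice is bipartite, $L$ is even, and the fourfold bond has $L=2$. After classes (i) and (ii) are removed, both current steps lie on the core.

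We replace each representative by the variable $y_v=ws_v$. This extracts the factor $w^{-V}$ already counted in Eq. (10). As $w\to\infty$ at fixed $y_v$, every $s_v$ tends to zero, and so does $u$. Dominated convergence applies because $\hat p_1$ is integrable. The limit vanishes whenever a free interval is forced to zero, which happens in two situations.

First, the thermal segment may contain a hop. Its last interval belongs to the site where the first current step starts. That is a core site and is visited at least twice, so we can choose the representatives to leave this interval free. Its length is at most $|u|$.

Second, if there is no such hop, a site may be visited twice or more on one branch only. One of these visits is a free interval of length at most $|s_v|+|u|$.

In the surviving diagrams, therefore, every site is visited either on both branches or only once. Consider a bond outside the core. The part of the graph beyond it is entered once and contains no current step, so it lies on one branch. It must consist of a single site, visited once. Such a dead end has vanishing duration and contributes
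\begin{equation}
(\mp i)^2zt^2\int_0^\infty\hat p(s)\,ds=-\kappa/2 \tag{14}
\end{equation}
per unit time. Summing over any number of dead ends on both branches gives $e^{-\kappa\tau}$.

With the dead ends deleted, the walk has $2L$ steps and visits each core site exactly once on each branch. Let the forward branch be $v_1,v_2,\dots,v_L$. For $L\ge4$, the backward branch must also pass once through all sites of the cycle. The bond $v_Lv_1$ is unused by the forward branch and must be crossed twice, so at least one current step lies on it. In the order of the walk, this leaves three possibilities for the backward branch:
\begin{itemize}
\item It is $v_1,v_2,\dots,v_L$, and both current steps go from $v_L$ to $v_1$.
\item It is $v_1,v_L,\dots,v_2$, and the current steps are $v_2\to v_1$ and $v_L\to v_1$.
\item It is $v_{L-1},\dots,v_1,v_L$, and the current steps are $v_L\to v_1$ and $v_L\to v_{L-1}$.
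\end{itemize}
In real time, the first is the forward path \emph{reversed}. The other two are the forward path \emph{shifted} cyclically by one site, and they have equal values by symmetry. For $L=2$ the three coincide and give one diagram.

We now evaluate these diagrams. The phases of the hops cancel between the branches, and the current steps give minus the product of their displacements. Let $P_L$ be the probability that a simple random walk on the cubic lattice is at its origin after $L$ steps. Up to a relative error $O(1/N)$, the cycle has $z^LP_L$ placements. Let $d_1,\dots,d_L$ be the displacements along the field in one turn around it. By cubic symmetry $\langle d_i^2\rangle=1/3$. The steps are exchangeable and sum to zero, so $\langle d_id_j\rangle=-1/[3(L-1)]$ for $i\ne j$.

In a reversed loop the current steps give $-d_L^2$. The walk winds twice around the cycle, so the spin trace is $2\chi$. In a shifted loop the current steps give $+d_id_j$ with $i\ne j$. Every bond is crossed once in each direction, so the spin trace is $2$. The trace is also $2$ for $L=2$.

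Each core site contributes $\int\hat p\,ds=2\pi p(0)$, and it is occupied for the same time $r_i$ on both branches. For $v_0$ the factor comes from the $u$ integral, and the equality of the two times follows from that of the two branches. Together with $z^Lt^{2L}$ and Eq. (14), this gives the measure
\[
\frac1{2\pi}\prod_{i=1}^L\kappa e^{-\kappa r_i}\,dr_i,\qquad \sum_ir_i=\tau\le\tau_0 .
\]
The two visits to $v_i$ are separated by a delay $\Delta_i$, which is listed in Table I. From Eqs. (4) and (7),
\begin{equation}
X=8\Lambda\int\frac{d\nu(\omega)}{\omega^2}\sum_{i=1}^L\sin^2\frac{\omega r_i}{2}\,\sin^2\frac{\omega\Delta_i}{2}. \tag{15}
\end{equation}
Each type of loop thus contributes $-(c/3\pi)\langle e^{-TX}\rangle$ to $\sigma$, with the weight $c$ given in Table I. Its contribution to $d\sigma/dT$ is $(c/3\pi)\langle Xe^{-TX}\rangle$.

\begin{table}[h]
\caption{The loops that survive for $N\to\infty$. The weight of the shifted loop includes both directions of the shift.}
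\begin{tabular}{llll}\hline\hline
Loop & Length & Weight $c$ & Delays\\ \hline
Single bond & $L=2$ & $P_2=1/6$ & $\Delta_1=r_2$, $\Delta_2=r_1$\\
Reversed & $L=4,6,\dots$ & $\chi P_L$ & $\Delta_i=\sum_{j>i}r_j-\sum_{j<i}r_j$\\
Shifted & $L=4,6,\dots$ & $2P_L/(L-1)$\quad\ & $\Delta_1=\sum_{j\ge2}r_j$, $\Delta_i=r_1$ for $i\ge2$\\ \hline\hline
\end{tabular}
\end{table}

In three dimensions $P_L\propto L^{-3/2}$ for large even $L$, so $\sum|c|$ is finite. Also $Xe^{-TX}\le1/T$. We may therefore let $\tau_0\to\infty$. Define
\begin{equation}
Y(\kappa,T)=\sum_{\rm loops}c\,\big\langle Xe^{-TX}\big\rangle , \tag{16}
\end{equation}
where the $r_i$ are independent exponential variables of mean $1/\kappa$. Adding Eq. (13) and restoring $e$ and $a$, we obtain our main result:
\begin{equation}
\boxed{\ \lim_{\tau_0\to\infty}\lim_{N\to\infty}\frac{d\sigma}{dT}
=\frac{e^2}{3\pi a}\Big[Y(\kappa,T)-\frac{\kappa^4}{12\,\Omega^6}\Big(\Lambda+\frac{2\pi^2T}{3}\Big)\Big].\ } \tag{17}
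\end{equation}
It holds for every $T>0$, every coupling $\Lambda>0$, every spectrum $\nu$, and all three symmetry classes.

\section{Explanation of the Mooij Rule}

Since $\sigma/\sigma_0\to1$, Eq. (17) is equivalent, at leading order, to
\begin{equation}
\frac{d\rho}{dT}=A\Big(1+\frac{2\pi^2T}{3\Lambda}\Big)(1-R),\qquad
R=\frac{12\,\Omega^6\,Y(\kappa,T)}{\kappa^4\,(\Lambda+2\pi^2T/3)} . \tag{18}
\end{equation}
Here $A=\rho_0\Lambda/w^2=36\pi at^4\Lambda/e^2\Omega^6$ is independent of the disorder, as Eq. (1) requires. Increasing $w$ on a given lattice lowers $\kappa$ at fixed $\Omega$ and raises $\rho_0\propto\kappa^{-2}$. In this Section we take $\chi=1$ or $\chi=0$, so that no weight $c$ is negative.

\subsection{Decrease of TCR with disorder}

Fix any temperature $T>0$. Because $Y\le T^{-1}\sum c$, we have $R\to0$ as $\kappa\to\infty$. For the opposite limit we keep only the single bond in Eq. (16), and restrict $r_1$ and $r_2$ to a fixed bounded interval. Since $X>0$ almost everywhere, this gives $Y\ge{\rm const}\times\kappa^2$ for small $\kappa$. Hence $R$ diverges at least as fast as $\kappa^{-2}$.

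\emph{At every temperature, TCR is therefore positive for small $\rho_0$ and negative for large $\rho_0$.} Note that the sign changes while $\sigma_0a/e^2\propto z^{2/3}$ is still large.

Now fix the disorder. Each term of $Y$ decreases with $T$, so $R$ decreases strictly and tends to zero. On heating, TCR can change sign only once, from negative to positive.

For $\chi=1$ this change always occurs. To see this, let $\zeta=\kappa/(\kappa-i\omega)=\langle e^{i\omega r_i}\rangle$ and
\[
h=\Big\langle\sin^2\frac{\omega r_i}2\Big\rangle=\frac{\omega^2}{2(\kappa^2+\omega^2)} .
\]
In every loop $\Delta_i$ is independent of $r_i$. For a reversed loop, $|\langle e^{i\omega\Delta_i}\rangle|=|\zeta|^{L-1}\le|\zeta|<1$, so $\langle X\rangle\ge{\rm const}\times L$. The sum $\sum LP_L$ diverges, and by monotone convergence $R\to\infty$ as $T\to0$.

\subsection{Negative TCR without weak localization}

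For $\chi=0$ the reversed loops are absent, and the limit $T\to0$ of $Y$ can be evaluated explicitly. For a shifted loop, or for the single bond, Eq. (15) gives
\[
\langle X\rangle=8\Lambda\int\frac{d\nu}{\omega^2}\Big[(L-1)h^2+\frac h2\big(1-{\rm Re}\,\zeta^{L-1}\big)\Big].
\]
For $L=2$ the two terms in the bracket are equal. Summing with the weights of Table I, we find
\begin{equation}
R(\kappa,0)=\frac{48\,\Omega^6}{\kappa^4}\int\frac{d\nu(\omega)}{\kappa^2+\omega^2}
\Big[\frac{B\,\omega^2}{\kappa^2+\omega^2}+G\Big(\frac\omega\kappa\Big)\Big], \tag{19}
\end{equation}
where
\begin{equation}
B=\sum_{L\ge4}P_L,\qquad
G(\eta)=\sum_{L\ge2}\frac{P_L}{L-1}\Big[1-{\rm Re}\,(1-i\eta)^{1-L}\Big]. \tag{20}
\end{equation}
The known sum$^{14}$ $\sum_{L\ge0}P_L=1.516$ gives $B=0.350$. Equation (19) is finite, so the resistivity starts linearly in $T$. Note also that $\Lambda$ has cancelled.

We next show that there is only one threshold. Let $\gamma_{\bf q}=\frac13\sum_\mu\cos q_\mu$, so that $P_L$ is the Brillouin-zone average of $\gamma_{\bf q}^L$. With $\zeta=1/(1-i\eta)$,
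\begin{equation}
G'(\eta)={\rm Im}\sum_LP_L\zeta^L={\rm Im}\int\frac{d^3q}{(2\pi)^3}\frac1{1-\gamma_{\bf q}^2\zeta^2}>0, \tag{21}
\end{equation}
because ${\rm Im}\,\zeta^2>0$ for $\eta>0$. Every factor in Eq. (19) is thus positive and decreasing in $\kappa$. Hence $R(\kappa,0)$ falls strictly from infinity to zero, and equals unity at exactly one value $\kappa_M$. With $\rho_M=36\pi at^2/e^2\kappa_M^2$, the linear slope obeys
\begin{equation}
{\rm sgn}\,\frac{d\rho}{dT}={\rm sgn}\,(\rho_M-\rho_0). \tag{22}
\end{equation}
\emph{This is the Mooij rule, with a single threshold that is independent of the coupling strength, for any phonon spectrum.}

For slow Einstein phonons the law becomes a power. Near $\zeta=1$ the lattice generating function is$^{14}$
\begin{equation}
\sum_LP_L\zeta^L\simeq\sum_LP_L-\frac{3\sqrt3}{\sqrt2\,\pi}\,(1-\zeta)^{1/2}. \tag{23}
\end{equation}
Equation (21) then gives $G'(\eta)\simeq(3\sqrt3/2\pi)\eta^{1/2}$, so that $G(\eta)\simeq(\sqrt3/\pi)\eta^{3/2}$. This dominates the term in $B$. For $\omega_D\ll\kappa,\kappa_M$ we obtain
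\begin{equation}
\frac{d\rho}{dT}\simeq A\Big[1-\Big(\frac{\rho_0}{\rho_M}\Big)^{15/4}\Big],\qquad
\kappa_M^{15/2}=\frac{48\sqrt3}{\pi}\,\Omega^6\omega_D^{3/2}. \tag{24}
\end{equation}
For Gaussian disorder $\Omega^6=2\pi z^2t^6$. Restoring $\hbar$, we have
\begin{equation}
\rho_M\simeq\frac{36\pi}{(96\sqrt3\,z^2)^{4/15}}\Big(\frac{t}{\hbar\omega_D}\Big)^{2/5}\frac{\hbar a}{e^2}. \tag{25}
\end{equation}
For fast phonons, $\omega_D\gg\kappa,\kappa_M$, Eq. (19) gives $R\simeq(\rho_0/\rho_M)^2$ instead.

The limit $T\to0$ here means that $T$ and $\Lambda T$ are small compared with $\Lambda$ and $\kappa^2$, respectively. For slow phonons this is compatible with the classical condition $T\gtrsim\omega_D$.

\subsection{Comparison with earlier theories and experiment}

The reversed loops provide a check on the normalization. For long loops their mean dephasing per unit time is
\begin{equation}
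\frac1{\tau_\phi}=\lim_{L\to\infty}\frac{\kappa T\langle X\rangle}{L}
=2\Lambda T\int\frac{\kappa\,d\nu(\omega)}{\kappa^2+\omega^2}. \tag{26}
\end{equation}
If we approximate $X$ by its mean in these loops, Eq. (23) gives $\sigma(T)-\sigma(0)\simeq e^2/(2\pi^2\sqrt{D\tau_\phi})$, with $D=\kappa a^2/6$. This is the standard weak localization correction.$^{2}$ For slow phonons it leads to $R\propto\rho_0^{5/2}$, the Kaveh--Mott form.

The rate in Eq. (26) is about $2\Lambda T/\kappa$ for slow phonons. It exceeds the golden-rule value $2\pi\lambda T$ by the large factor $1/\pi p(0)\kappa$. In this model TCR thus decreases while inelastic scattering is enhanced, and the reduction of $\lambda$ proposed in Ref. 8 is not needed. Equation (19) also shows that the absence of a sign change at first order in the coupling$^{9}$ is a property of mean-field theory. Once closed loops are included, Gaussian disorder gives a finite threshold however weak the coupling is.

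Near the threshold, Eq. (24) reduces to the empirical linear relation between $d\rho/dT$ and $\rho_M-\rho_0$. Away from it, the collected data are reported to depart from the $5/2$ power.$^{9}$ We have made no fit and do not claim that the $15/4$ power describes them better.

Two other consequences are better suited to a test. The shifted loops enclose no net flux, so their part of the negative TCR should survive a field that removes weak localization. In that regime Eq. (25) predicts an isotope effect, $\rho_M\propto M^{1/5}$, which a theory with static displacements cannot produce.

\section{Discussion}

The shifted loops have a simple interpretation. An electron leaves a site and later returns to it, so that its last step is anticorrelated with its first. The weight $P_L/(L-1)\propto L^{-5/2}$ is that of the long-time tail known for diffusion in static disorder.$^{15,16}$ At strong disorder this memory is held in the resonance between the energies of the visited sites, and the moving lattice erases it. Treating dephasing as a random phase along pairs of paths is standard for weak localization,$^{17}$ including the case of slow phonons.$^{18}$ What is new here is its application to the shifted loops, together with the complete enumeration of all terms of the same order. If the phonons are frozen, Eq. (15) gives $X=0$ and TCR is always positive. This supports the view of Jonson and Girvin$^{4}$ that nonadiabatic motion is essential when there are no polarons.

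The calculation has four limitations.

First, Eq. (17) is an iterated limit. As is usual for the coefficients of a large-$N$ expansion, the dc limit is taken last. We have not proved that the two limits commute.

Second, the phonons are a prescribed classical field. Lattice relaxation and the Coulomb interaction would add further terms, which need not be small. Our result shows that they are not necessary for the Mooij rule, but it does not exclude them in real alloys.

Third, the uniqueness of the threshold in $\rho_0$ is established for $\chi=0$ in the linear regime. At other temperatures, and for $\chi=1$, we have proved the signs at small and large $\rho_0$, and that TCR changes sign at most once on heating. For strong spin-orbit scattering Eq. (17) remains valid, but the reversed loops have negative weight and we have not analyzed the sign.

Fourth, $\rho_M$ is small compared with $\hbar a/e^2$ in our limit. This is what makes the calculation controlled, and it also means that the value $150\,\mu\Omega\,$cm is not derived.

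\section{Conclusion}

We have obtained an exact large-$N$ expression for TCR in a strongly disordered three-dimensional metal with classical phonons of arbitrary spectrum. It contains the mean-field slope, weak localization with a calculated dephasing, and a further contribution from shifted loops. The Mooij rule follows without polarons and without a weakened electron-phonon coupling, and it survives when time-reversal symmetry is broken. In that case the linear slope changes sign at a single residual resistivity, which depends on the phonon frequencies and not on the strength of the coupling.

\section*{References}
\begin{enumerate}
\item J. H. Mooij, Phys. Status Solidi A {\bf 17}, 521 (1973).
\item P. A. Lee and T. V. Ramakrishnan, Rev. Mod. Phys. {\bf 57}, 287 (1985).
\item C. C. Tsuei, Phys. Rev. Lett. {\bf 57}, 1943 (1986).
\item M. Jonson and S. M. Girvin, Phys. Rev. Lett. {\bf 43}, 1447 (1979); S. M. Girvin and M. Jonson, Phys. Rev. B {\bf 22}, 3583 (1980).
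\item Y. Imry, Phys. Rev. Lett. {\bf 44}, 469 (1980).
\item M. Kaveh and N. F. Mott, J. Phys. C {\bf 15}, L707 (1982).
\item V. F. Gantmakher, JETP Lett. {\bf 94}, 626 (2011).
\item M.-A. Park, K. Savran, and Y.-J. Kim, arXiv:cond-mat/0105090; Phys. Status Solidi B {\bf 237}, 500 (2003).
\item S. Ciuchi, D. Di Sante, V. Dobrosavljevi\'c, and S. Fratini, npj Quantum Mater. {\bf 3}, 44 (2018); arXiv:1802.00065.
\item V. Pokorn\'y and V. Jani\v s, arXiv:1209.6128, and references therein.
\item J. Fr\"ohlich and J. Schenker, J. Math. Phys. {\bf 57}, 023305 (2016).
\item F. J. Wegner, Phys. Rev. B {\bf 19}, 783 (1979).
\item Z. F\"uredi and J. Koml\'os, Combinatorica {\bf 1}, 233 (1981). We use the form in G. W. Anderson, A. Guionnet, and O. Zeitouni, {\it An Introduction to Random Matrices} (Cambridge University Press, 2010), Lemma 2.1.23.
\item E. W. Montroll and G. H. Weiss, J. Math. Phys. {\bf 6}, 167 (1965).
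\item M. H. Ernst, J. Machta, J. R. Dorfman, and H. van Beijeren, J. Stat. Phys. {\bf 34}, 477 (1984).
\item J. Wilke, A. D. Mirlin, D. G. Polyakov, F. Evers, and P. W\"olfle, Phys. Rev. B {\bf 61}, 13774 (2000).
\item S. Chakravarty and A. Schmid, Phys. Rep. {\bf 140}, 193 (1986).
\item V. V. Afonin, Yu. M. Gal'perin, and V. L. Gurevich, Sov. Phys. JETP {\bf 61}, 1130 (1985).
\end{enumerate}

\end{document}
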